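\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{An upper bound on the top quark forward-backward asymmetry\\
in the left-right twin Higgs model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A flavor-changing Yukawa interaction of the doublet $\hat h$ in the left-right twin
Higgs model was found to raise the Tevatron asymmetry $A_{FB}^t$ up to 0.24. We bound
this effect analytically, for every coupling and every scalar mass above 100 GeV. Above
the top mass, the asymmetry never exceeds a fixed fraction of the destructive
interference with QCD, and this fraction is set by the contact limit. An exact spin
selection rule turns the same interference into a negative top polarization along the
proton beam. With the measured polarization, $t\bar t$ cross section and cesium weak
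charge, and with stated conditions on the parton luminosity, we obtain $A_{FB}^t<0.13$
at 95\% C.L. at leading order, compared with 0.095 in the Standard Model. For the
up-quark coupling the bound holds for any number of doublets. We also determine the
exact range of couplings in which the charge-odd cross sections at the Tevatron and the
LHC must rise together.
\end{abstract}

\maketitle

\section{Introduction}

The final Tevatron value of the forward-backward asymmetry in top pair production is
$A_{FB}^t=0.128\pm0.025$ \cite{afbexp}, and the Standard Model (SM) predicts
$A_{FB}^{SM}=0.095\pm0.007$ \cite{afbsm}. The two agree, but a new contribution of up to
about 0.08 is still compatible with the measurement.

Among the proposed sources of such a contribution \cite{review} is the $t$-channel
exchange of a scalar doublet \cite{stw,cao,aspv}, whose viable flavor structures were
identified in Ref.~\cite{bhn}. Wang, Wu and Yang \cite{wwy} realized it in the
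left-right twin Higgs model (LRTH) \cite{lrth}. Their scan gave $A_{FB}^t$ up to 0.24,
which was 0.18 above the SM value they used, with the best fit at masses of 100--200
GeV. It also showed that the LHC charge asymmetry $A_C^t$ grows with $A_{FB}^t$. Gresham,
Kim, Tulin and Zurek \cite{gktz} then showed that atomic parity violation excludes the
region where the new asymmetry exceeds 0.2 for $m_{t\bar t}>450$ GeV. This leaves open
how large the effect can be at weaker coupling or higher mass. Fits of contact operators
\cite{rv} address that question only for masses above about 1 TeV \cite{aspv}.

In this work we bound the shift of $A_{FB}^t$ by 0.033 over the whole parameter space.
In the mass range preferred in Ref.~\cite{wwy}, our limit on the squared coupling is
five times stronger than that from parity violation. One ingredient is the top
polarization along the beam. Its sensitivity to the light quark chirality near threshold
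was pointed out in Ref.~\cite{fps}, and it was studied numerically for a scalar doublet
in Ref.~\cite{fkm}. The exact relations and inequalities of Sec.~III are, to our
knowledge, new.

The observables entering the analysis are these.
\begin{itemize}
\item[(1)] The asymmetry in the $t\bar t$ rest frame. With the prescription of
Refs.~\cite{cao,wwy},
\begin{equation}
A_{FB}^t=\frac{A_{FB}^{SM}+N}{1+\delta_\sigma},\qquad
N=\frac{\sigma^{NP}(\Delta y>0)-\sigma^{NP}(\Delta y<0)}{\sigma^{SM}},\qquad
\delta_\sigma=\frac{\sigma^{NP}}{\sigma^{SM}},
\label{afb}
\end{equation}
where $\sigma^{NP}$ includes the interference. For $A_C^t$ at the LHC, $\Delta y$ is
replaced by $|y_t|-|y_{\bar t}|$, and we write $N_C$ for $N$.

\item[(2)] The Tevatron cross section. For $m_t=172.5$ GeV the measured value is
$7.60\pm0.41$ pb and the prediction is $7.35^{+0.28}_{-0.33}$ pb \cite{xsexp,xssm}. Using
the upper theory error, which is the one relevant to a deficit, we have
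$\delta_\sigma=0.034\pm0.068$.

\item[(3)] The top polarization $P$ along the proton direction in the $t\bar t$ frame.
D0 finds $P=0.081\pm0.048$ \cite{d0pol}. The SM value is negligible.

\item[(4)] The weak charge of $^{133}$Cs. The measured $-72.41(42)$ and the predicted
$-73.26(1)$ \cite{pdg} give $\delta Q_W=0.85\pm0.42$. A recently proposed and disputed
correction would change this to $0.26\pm0.42$ \cite{fs}. We require
\begin{equation}
\delta Q_W\ge-0.5,
\label{qwlim}
\end{equation}
which is weaker than the one-sided 95\% limit from either value.
\end{itemize}

Section II gives the couplings and the weak charge. Section III contains the derivation
of the bounds and a discussion of their scope, and Sec.~IV is a summary.

\section{LRTH Yukawa interaction and the weak charge}

The LRTH contains a second doublet $\hat h=(\hat h^+,\hat h^0)^T$ with no vacuum
expectation value. The two components of $\hat h^0=(\hat S+i\hat A)/\sqrt2$ are
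degenerate. The interactions considered in Ref.~\cite{wwy} are
\begin{eqnarray}
\mbox{Case I:}&&{\cal L}=-2y_1\left(V_{\alpha3}\,\hat h^{0*}\,\bar u_L^\alpha u_R
-\hat h^-\,\bar b_Lu_R\right)+h.c.,\\
\mbox{Case II:}&&{\cal L}=-2y_2\left(\hat h^{0}\,\bar b_Ld_R
+V_{\alpha3}\,\hat h^+\,\bar u_L^\alpha d_R\right)+h.c.,
\end{eqnarray}
where $V$ is the CKM matrix. In each case one complex scalar of mass $M$ couples to
$\bar t_Lq_R$ with strength $\lambda=2y_{1,2}|V_{tb}|$. It is $\hat h^0$ with $q=u$ in
Case I, and $\hat h^\pm$ with $q=d$ in Case II. From now on we use units with $m_t=1$ and
define
\begin{equation}
z=\lambda^2/g_s^2,\qquad \Delta=M^2-1 .
\end{equation}
As in Refs.~\cite{bhn,wwy} we take $M\ge100$ GeV, so that $\Delta\ge-2/3$.

A top-scalar loop shifts the $Z$ coupling of $q_R$. For Case I the result of
Ref.~\cite{gktz} can be written as
\begin{equation}
\delta Q_W=-n_q\frac{\lambda^2f}{32\pi^2},\qquad
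f=\frac{(1+\Delta)\ln(1+\Delta)-\Delta}{\Delta^2}
=\int_0^1\frac{x\,dx}{1+(1-x)\Delta},
\label{qw}
\end{equation}
where $n_u=376$ is twice the number of valence up quarks in the nucleus.

The same formula holds for Case II with $n_d=422$. If $t_R$ had the $Z$ charge of $t_L$,
the vertex and self-energy diagrams would cancel at zero momentum by the Ward identity.
What remains is the diagram with the $Z$ attached to $t_R$ through the charge
difference, and this is the same for $q=u$ and $q=d$. The bottom loop is suppressed by
$m_b^2$. Eq.~(\ref{qwlim}) therefore gives
\begin{equation}
\lambda^2f\le0.420\quad\mbox{(Case I)},\qquad \lambda^2f\le0.375\quad\mbox{(Case II)}.
\label{apv}
\end{equation}

We will need two lower bounds on $f$:
\begin{equation}
f\ge\frac{3}{2(3+\Delta)}\quad(\Delta>-1),\qquad
f\ge\frac{6}{14+3\Delta}\quad(\Delta\ge0).
\label{flow}
\end{equation}
The first is Jensen's inequality for the weight $2x\,dx$. For the second, put
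$\omega=\Delta/(2+\Delta)\in[0,1)$. Then
$(2+\Delta)f=1+(1+\omega)(\omega/3+\omega^3/5+\cdots)$ and
$(14+3\Delta)/(2+\Delta)=7-4\omega$. Keeping the terms shown,
\[
(14+3\Delta)f\ge\left(7-\frac53\omega+\omega^2\right)
+\left(\frac{\omega^3}{15}+\frac{3\omega^4}{5}-\frac{4\omega^5}{5}\right)
\ge7-\frac{25}{36}-\frac{2}{15}>6 .
\]

\section{Calculations and discussions}

We adopt the approximations of Ref.~\cite{wwy}: the process $q\bar q\to t\bar t$ at tree
level, fixed scales and a universal K-factor. Let $c$ be the cosine of the angle between
the quark and the top in the $t\bar t$ frame, $\beta=\sqrt{1-4/s}$ the top velocity, and
$p$ its transverse momentum. We define
\begin{equation}
\tau=1-t=\frac s2(1-\beta c),\qquad \tau'=s-\tau,\qquad w=1+\frac{\tau^2}{s},
\end{equation}
and note that $p^2=(s-4)(1-c^2)/4$ and $\tau\tau'=s(p^2+1)$. The squared matrix element
\cite{stw,wwy} is then
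\begin{equation}
\sum|{\cal M}|^2=16g_s^4\left(1-\frac{2p^2}{s}+\Phi\right),\qquad
\Phi=-\frac{zw}{\tau+\Delta}+\frac{9}{16}\frac{z^2\tau^2}{(\tau+\Delta)^2}.
\label{me}
\end{equation}

A bar will denote the uniform average over $-1\le c\le1$. One finds
\begin{equation}
\overline w=\frac{s+2}{3},\qquad \overline{w\tau}=\frac{s^2}{4},\qquad
\overline{\tau^2}=\frac{s(s-1)}{3}.
\label{ang}
\end{equation}
Let $L_\pm(s)$ be the sum and the difference of the $q\bar q$ luminosities with the quark
taken from the proton and from the antiproton, and let $\xi=L_-/L_+\in[0,1]$. Brackets
denote the normalized average with weight $L_+(\beta/s)\,ds\,dc$. If $F$ is the share of
this channel in $\sigma^{SM}$ and $W=F/\av{1-\beta^2/3}$, then
\begin{eqnarray}
&&\delta_\sigma=-I+Q,\qquad I=Wz\av{\frac{w}{\tau+\Delta}},\qquad
Q=\frac{9}{16}Wz^2\av{\frac{\tau^2}{(\tau+\Delta)^2}},\label{IQ}\\
&&N=\frac W2\av{\xi\,\Omega},\qquad \Omega=\Phi(|c|)-\Phi(-|c|).\label{N}
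\end{eqnarray}

The numerical bounds use only the following conditions at the Tevatron:
\begin{eqnarray}
&&\av{s}\le7.4,\qquad \av{s^2}\le1.3\av{s}^2,\qquad g_s^2\ge1.35,\nonumber\\
&&W\ge0.75,\quad \xi\ge0.98\quad\mbox{(Case I)},\qquad F\le0.17\quad\mbox{(Case II)}.
\label{inputs}
\end{eqnarray}
These are inputs to the derivation, and the following estimates support them.

The CDF spectrum \cite{cdfmtt} has about 3.28, 1.69, 0.79, 0.50, 0.29, 0.23, 0.08 and
0.04 pb in bins which we represent by $m_{t\bar t}=375$, 425, 475, 525, 575, 650, 750 and
900 GeV. Weighting the bins by $1/(1-\beta^2/3)$ gives $\av{s}\simeq6.8$,
$\av{s^2}\simeq1.23\av{s}^2$ and $W\simeq1.12F$. Quark annihilation supplies 85--95\% of
the rate, shared by $u$ and $d$ roughly as $5:1$. Hence $W\simeq0.8$--$0.9$ for $u$ and
$F\simeq0.14$--$0.16$ for $d$. Taking the $u$ quark from the antiproton requires two sea
partons at $x\sim0.2$, which costs more than a factor of 100.

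\subsection{Relations common to both cases}

\subsubsection{The charge-odd part}

We use $sw/(\tau+\Delta)=\tau-\Delta+(\Delta^2+s)/(\tau+\Delta)$ and
\[
D\equiv(\tau+\Delta)(\tau'+\Delta)=s(p^2+M^2)+\Delta^2 .
\]
Since $c\to-c$ exchanges $\tau$ and $\tau'$, Eq.~(\ref{me}) gives
\begin{equation}
\Omega=\frac{z\,s\beta|c|}{D}
\left[p^2+\Delta-\frac{9}{16}\,z\,\Delta\,\frac{s(2p^2+2+\Delta)}{D}\right].
\label{odd}
\end{equation}

Let $\Delta\ge0$. The $z^2$ term is then non-positive and can be dropped in an upper
bound. Put $u=1/(\Delta+3s/4)$. Because $p^2\le s/4$,
\[
D-(p^2+\Delta)\left(\Delta+\frac{3s}{4}\right)
=\frac{sp^2}{4}+s+\Delta\left(\frac s4-p^2\right)\ge0 ,
\]
and so $N\le(Wz/4)\av{s\beta u}$. The Cauchy--Schwarz inequality and Eq.~(\ref{ang})
bound the interference from below with the same function $u$:
\[
\overline{\left(\frac{w}{\tau+\Delta}\right)}
\ge\frac{\overline w^{\,2}}{\overline{w\tau}+\Delta\overline w}\ge\frac{s+2}{3}\,u .
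\]
Now $s\beta/(s+2)$ increases with $s$ while $u$ decreases. Chebyshev's integral
inequality with weight $s+2$ then gives
$\av{s\beta u}/\av{(s+2)u}\le\av{s\beta}/\av{s+2}$. Therefore
\begin{equation}
N\le\kappa I,\qquad \kappa=\frac{3\av{s\beta}}{4\av{s+2}}\qquad(M\ge m_t).
\label{main}
\end{equation}
This holds for every coupling and every luminosity. The constant does not depend on $M$.
It cannot be lowered, since for $\xi=1$ the ratio $N/I$ tends to $\kappa$ as
$M\to\infty$ at fixed $z$.

The function $s\beta=\sqrt{s(s-4)}$ is concave, so Eq.~(\ref{inputs}) implies
\begin{equation}
\av{s\beta}\le5.02,\qquad \kappa\le0.401 .
\label{kappa}
\end{equation}
As a check, the simulated contact coefficients in Table 3 of Ref.~\cite{rv} give
$N/I=1.66/5.19=0.32\pm0.02$ for up quarks.

Next let $\Delta<0$, and define
\begin{equation}
z_*=\frac{16}{9}\frac{M^2}{M^2+1}.
\label{zstar}
\end{equation}
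For $M<1$ we have $s(2p^2+2+\Delta)/D\le(2p^2+M^2+1)/(p^2+M^2)\le(M^2+1)/M^2$. Hence for
$z\le z_*$ the square bracket in Eq.~(\ref{odd}) is at most $p^2$.

For either sign of $\Delta$, the condition $s\ge4(p^2+1)$ gives
$D\ge(2p^2+2+\Delta)^2$. Maximizing over $p^2$, we obtain a mass-dependent bound, valid
if $\Delta\ge0$ or $z\le z_*$:
\begin{equation}
N\le\frac W4\av{s\beta}\,zK,\qquad
K=\begin{cases}1/[8(2-|\Delta|)],&|\Delta|\le2/3,\\
\Delta/(2+\Delta)^2,&\Delta\ge2/3 .\end{cases}
\label{K}
\end{equation}

\subsubsection{The top polarization}

Let $\bm n_1$ and $\bm n_2$ be the directions of the quark and the antiquark in the top
rest frame. The scalar amplitude contains the top spinor only in the factor
$\bar u_tP_Ru_q$, which vanishes when the top spin is opposite to $\bm n_1$. The rate for
that spin state thus keeps its QCD value at every point of phase space. Tree-level QCD
produces no polarization, so along this axis, the beamline axis of Ref.~\cite{mp},
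\begin{equation}
\sigma_\uparrow-\sigma_\downarrow=\sigma^{NP}
\label{rule}
\end{equation}
for all $M$ and $\lambda$. A loss of cross section can therefore be measured as a
polarization, without knowing the normalization of $\sigma^{SM}$.

The D0 axis differs from $\bm n_1$ by aberration, so we also need the other spin
components. Take a right-handed quark, a top current
$\bar t\gamma^\mu(g_LP_L+g_RP_R)t$, and the top spin along the unit vector $\bm S$.
Summed over the antitop spin, the squared amplitude is proportional to
\[
g_L^2\tau^2(1+\bm n_1\!\cdot\!\bm S)+g_R^2\tau'^2(1-\bm n_2\!\cdot\!\bm S)
+g_Lg_R\,\tau\tau'\left[1-\bm n_1\!\cdot\!\bm n_2+(\bm n_1-\bm n_2)\!\cdot\!\bm S\right],
\]
where $\tau\tau'(1-\bm n_1\cdot\bm n_2)=2s$. After a Fierz rearrangement, the color-octet
part of the scalar exchange is a shift of $g_L$. The interference is thus given by the
derivative with respect to $g_L$ at $g_L=g_R=1$. This equals $2s(w+\bm\pi\cdot\bm S)$,
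with
\begin{equation}
\bm\pi=\frac{\tau^2}{s}\bm n_1+\frac{\tau\tau'}{2s}(\bm n_1-\bm n_2).
\end{equation}
Note that $\bm\pi\cdot\bm n_1=w$, in agreement with Eq.~(\ref{rule}).

Let the subscript $b$ denote the component along the quark direction in the $t\bar t$
frame. Put $r=2/\sqrt s$ and $\zeta=c^2+r(1-c^2)$. The boost to the top rest frame gives
$n_{1b}=(\zeta-\beta c)/(1-\beta c)$ and $n_{2b}=-(\zeta+\beta c)/(1+\beta c)$. Hence
\[
\pi_b=\frac s4\left[2\zeta-(1+\zeta)\beta c\right],\qquad
w-\pi_b=\frac s4(1-r)(1-c^2)(1-r-\beta c).
\]
The part of $(w-\pi_b)/(\tau+\Delta)$ that is even in $c$ is
\[
\frac s2(1-r)(1-c^2)\,\frac{(1-r)(s+2\Delta)-s\beta^2c^2}{(s+2\Delta)^2-s^2\beta^2c^2}
\le\frac{s(1-r)^2(1-c^2)}{2(s+2\Delta)},
\]
where we used $(1-r)s\le s+2\Delta$. Also $w/(\tau+\Delta)$ is convex in $\tau$, so its
angular average is at least its value at $\tau=s/2$. We thus have
\begin{equation}
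\overline{\left(\frac{w-\pi_b}{\tau+\Delta}\right)}\le\frac{(\sqrt s-2)^2}{3(s+2\Delta)},
\qquad
\overline{\left(\frac{w}{\tau+\Delta}\right)}\ge\ell\equiv\frac{s+4}{2(s+2\Delta)}.
\label{ell}
\end{equation}
In particular, the angular average of $\pi_b/(\tau+\Delta)$ is positive at each $s$.

The ratio $(\sqrt s-2)^2/(s+4)$ increases with $s$, and $1/(s+2\Delta)$ decreases.
Chebyshev's inequality, now with weight $s+4$, again removes the dependence on the mass:
\begin{equation}
\av{\frac{w-\pi_b}{\tau+\Delta}}\le
\frac{2\av{(\sqrt s-2)^2}}{3\av{s+4}}\av{\frac{w}{\tau+\Delta}}
\le0.065\av{\frac{w}{\tau+\Delta}}.
\label{depol}
\end{equation}
For the last step, note that $(s-4)^2=e^2+8e^{3/2}+16e$ is a convex increasing function
of $e=(\sqrt s-2)^2$. Thus $\av{e}\le(\sqrt{\nu+4}-2)^2$, where
$\nu^2=1.3\av{s}^2-8\av{s}+16$. Both $(\sqrt{\nu+4}-2)^2/\nu$ and $\nu/\av{s+4}$ grow with
$\av{s}$. The worst case is therefore $\av{s}=7.4$, where $\av{e}\le1.10$.

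\subsection{Case I: $\hat S$ and $\hat A$}

We first control $I$, $Q$ and the weak charge by a single variable. Let
$\tau_2^2=\av{\tau^2}$ and
\begin{equation}
X=zJ,\qquad J=\begin{cases}\tau_2/(\tau_2+\Delta),&\Delta\ge0,\\
2/(2+\Delta),&\Delta<0 .\end{cases}
\end{equation}
We will show that, for all $\Delta\ge-2/3$,
\begin{equation}
Q\le\frac{9}{16}WX^2,\qquad I\ge0.61\,WX,\qquad X\le0.726 .
\label{three}
\end{equation}

(i) For $\Delta\ge0$ the function $\tau^2/(\tau+\Delta)^2$ is concave in $\tau^2$, so its
average is at most $J^2$. For $\Delta<0$ write
$\tau/(\tau+\Delta)=1+|\Delta|/(\tau+\Delta)$ and use
\begin{equation}
\overline{(\tau+\Delta)^{-2}}=\frac{1}{sM^2+\Delta^2}\le\frac{1}{(2+\Delta)^2}.
\label{prop}
\end{equation}
By the triangle inequality, the root mean square of $\tau/(\tau+\Delta)$ is at most
$1+|\Delta|/(2+\Delta)=J$. This proves the bound on $Q$.

(ii) Eq.~(\ref{ell}) gives $I\ge Wz\av{\ell}$. For $\Delta\le2$ the function $\ell$ is
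convex and non-increasing in $s$, so
\begin{equation}
\av{\ell}\ge\frac{5.7}{7.4+2\Delta}.
\label{elllight}
\end{equation}
This exceeds $0.62J$ for $-2/3\le\Delta\le0$. For $\Delta\ge0$ the Cauchy--Schwarz
inequality gives
\begin{equation}
\frac{1}{\av{\ell}}\le\frac{2\av{s^2+4s}}{\av{s+4}^2}+\frac{4\Delta}{\av{s+4}}
\le1.56+1.62\,\frac{\Delta}{\tau_2}\le\frac{1.62}{J}.
\label{ellheavy}
\end{equation}
Here we used $\tau_2^2=\av{s^2-s}/3$. The first term and $4\tau_2/\av{s+4}$ are both
largest when the two moment conditions in Eq.~(\ref{inputs}) are saturated. This proves
the bound on $I$.

(iii) Eq.~(\ref{inputs}) gives $\tau_2\le4.62<14/3$. For $\Delta\ge0$ the second bound in
Eq.~(\ref{flow}) then implies $J\le14/(14+3\Delta)\le7f/3$. For $\Delta<0$ the first
implies $J/f\le4(3+\Delta)/[3(2+\Delta)]\le7/3$. With Eq.~(\ref{apv}),
$X\le(7/3)(0.420/1.35)\le0.726$.

We now bring in the Tevatron data. Define $E=0.91I-Q$. By Eq.~(\ref{three}),
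\begin{equation}
E\ge WX\left(0.555-\frac{9}{16}X\right)\ge0 .
\label{Elow}
\end{equation}
By Eq.~(\ref{depol}) and $\xi\ge0.98$, the interference contributes at most
$-0.98\times0.935\,I\le-0.91I$ to $(1+\delta_\sigma)P$. The squared scalar amplitude
contributes at most $Q$. Since $\delta_\sigma=-E-0.09I\le0$, the model predicts
\begin{equation}
\delta_\sigma\le-E,\qquad P\le-E .
\end{equation}

Both measured values are positive. Treating their errors as Gaussian and independent, we
find the weighted mean $0.065\pm0.039$. We use the $CL_s$ prescription, which guards
against an overly strong limit from this upward fluctuation. With $G$ the normal
distribution function, the condition $G[-(0.065+E)/0.039]=0.05\,G[-0.065/0.039]$ gives
$E=0.045$. We round this 95\% C.L. limit up to
\begin{equation}
E\le0.05 .
\label{Elim}
\end{equation}

For $W\ge0.75$, Eqs.~(\ref{Elow}) and (\ref{Elim}) require $X\le0.140$ or $X\ge0.846$. The
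second branch, on which the squared amplitude can make up for the interference, is
excluded by $X\le0.726$. On the first branch $Q/I\le9X/(16\times0.61)\le0.1292$, so that
\begin{equation}
I=\frac{E}{0.91-Q/I}\le0.0641,\qquad -\delta_\sigma=E+0.09I\le0.056 .
\label{Imax}
\end{equation}

For $M\ge m_t$ we can now apply Eq.~(\ref{main}). For $M<m_t$ we have
$z\le X<4/9\le z_*$, so Eq.~(\ref{K}) applies. Together with Eq.~(\ref{elllight}) it gives
\begin{equation}
N\le0.221\,(7.4+2\Delta)K\,I\le0.136\,I\qquad(-2/3\le\Delta\le0.35),
\label{light}
\end{equation}
which covers masses from 100 to 200 GeV. Thus $N\le0.401I$ for every mass, and
Eq.~(\ref{afb}) yields our main result,
\begin{equation}
N\le0.0258,\qquad A_{FB}^t\le\frac{0.095+0.0258}{0.944}\le0.128
\qquad(M\ge100\ {\rm GeV}).
\label{resultI}
\end{equation}
We have used the central value of $A_{FB}^{SM}$. The bound on the shift,
$A_{FB}^t-A_{FB}^{SM}\le0.033$, changes by less than 0.001 within its error.

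Between 100 and 200 GeV, Eqs.~(\ref{elllight}), (\ref{Imax}) and (\ref{light}) give the
stronger limits
\begin{equation}
N\le0.0088,\qquad A_{FB}^t\le0.110,\qquad z\le0.015\,(7.4+2\Delta).
\end{equation}
Across this range the limit on $z$ runs from 0.09 to 0.12, while Eq.~(\ref{apv}) alone
allows 0.46 to 0.69. It corresponds to $y_1\lesssim0.21$, to be compared with the best
fit $0.6\le y_1\le0.7$ of Ref.~\cite{wwy}.

\subsection{Case II: $\hat h^\pm$}

The $d\bar d$ channel is small enough that we need neither the measured cross section nor
the polarization. Only the half of the channel with a right-handed quark is modified, and
its rate cannot become negative. Hence $\delta_\sigma\ge-F/2\ge-0.085$. Since $\beta^2$ is
concave in $s$, Eq.~(\ref{inputs}) also gives $\av{\beta^2}\le0.46$, $\av{\beta}\le0.68$
and $W\le0.201$.

For $\Delta\le1$ we use the weak charge. Eqs.~(\ref{apv}) and (\ref{flow}) give
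$z\le0.186(3+\Delta)$. This linear function lies below the concave function $z_*$ at
$\Delta=-2/3$ and at $\Delta=0$, and hence in between. So Eq.~(\ref{K}) applies. With
$K\le1/9$ and $z\le0.744$ it gives $N\le0.021$.

For $\Delta\ge1$ we maximize Eq.~(\ref{odd}) over $z$ at each point of phase space:
\[
\Omega\le\frac49\beta|c|\frac{(p^2+\Delta)^2}{\Delta(2p^2+2+\Delta)}
\le\frac49\beta|c|\left(1+\frac{p^2}{2\Delta}\right).
\]
Using $\overline{|c|\,p^2}=(s-4)/16$, we obtain for any coupling
\begin{equation}
N\le\frac W9\left(\av{\beta}+\frac{\av{s}-4}{16\Delta}\right)\le0.020 .
\end{equation}
For all masses we therefore have
\begin{equation}
A_{FB}^t\le\frac{0.095+0.021}{0.915}\le0.127 .
\label{resultII}
\end{equation}

\subsection{Other discussions}

The correlation between the two colliders, seen in the scan of Ref.~\cite{wwy}, can be
made precise with Eq.~(\ref{odd}). Both asymmetries arise from the same partonic quantity
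\cite{asj}. Indeed $N_C$ is given by Eq.~(\ref{N}) with LHC luminosities, where $L_-$ is
now the difference between the configurations with the quark harder and softer than the
antiquark. We assume only that $L_-\ge0$. For $\Delta\ge0$ we have $D\ge s(p^2+M^2)$ and
\[
(M^2+1)(p^2+\Delta)(p^2+M^2)-M^2\Delta(2p^2+2+\Delta)=(M^2+1)p^4+(3M^2-1)p^2\ge0 .
\]
It follows that $\Omega\ge0$ everywhere if $z\le z_*$. The derivative
$\partial\Omega/\partial z$ contains the same square bracket with $z\to2z$. Thus, for
$M\ge m_t$,
\begin{equation}
N,\ N_C\ge0\quad\mbox{for }z\le z_*,\qquad
\frac{\partial N}{\partial z},\ \frac{\partial N_C}{\partial z}\ge0
\quad\mbox{for }z\le\frac{z_*}{2},
\label{corr}
\end{equation}
at any collider energy and in any bin of $m_{t\bar t}$. For $M>m_t$ neither threshold can
be raised as a pointwise statement, since beyond it the sign reverses at $p\to0$,
$s\to\infty$.

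In Case I, Eqs.~(\ref{ellheavy}) and (\ref{Imax}) with $\av{s}\ge4$ give
$z\le0.134+0.043\Delta$. Over the whole allowed range of couplings, $N$ and $N_C$
therefore rise together for $m_t\le M\le700$ GeV, and both remain non-negative up to
$M=1$ TeV.

Adding further doublets with Case I couplings does not relax Eq.~(\ref{resultI}). Let them
have masses $M_i\ge100$ GeV, and put $X=\sum_iz_iJ_i$. The interference terms and the weak
charge are additive, and $Q\le9WX^2/16$ by the triangle inequality. Hence
Eqs.~(\ref{three}) and (\ref{Elow})--(\ref{Imax}) are unchanged.

It remains to bound the quadratic part of $N$. Split $H=\sum_iz_i\tau/(\tau+\Delta_i)$
into parts $H_e$ and $H_o$, even and odd in $c$. The quadratic part is
$(9W/8)\av{\xi\,{\rm sgn}(c)H_eH_o}$, and only scalars lighter than the top contribute
positively to ${\rm sgn}(c)H_o$. Let $X_L$ and $I_L$ be their shares of $X$ and $I$. By
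Eq.~(\ref{prop}), their part of $H_o$ has root mean square at most $X_L/3$. The quadratic
part is then at most $3WXX_L/8\le0.087I_L$. Their linear part is at most $0.136I_L$, as in
Eq.~(\ref{light}), so $N\le0.401I$ still holds.

The result for Case I is stable against moderate changes of the data. It is unchanged if
Eq.~(\ref{qwlim}) is relaxed to $\delta Q_W\ge-0.58$. If Eq.~(\ref{Elim}) is relaxed to
$E\le0.07$, the same steps give $A_{FB}^t<0.15$.

The bounds are leading-order statements, and they take the published measurements without
correcting for changes of acceptance. As in Ref.~\cite{wwy}, associated production of a
top and an on-shell scalar is not counted as $t\bar t$ signal. If it adds a fraction $\eta$
of $\sigma^{SM}$ to the Tevatron sample, the limit on $E$ and the value of $N$ can each
rise by at most $\eta$. At the LHC this process can matter for $A_C^t$, so
Eq.~(\ref{corr}) refers to $q\bar q\to t\bar t$ only. For $M$ well above 1 TeV,
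contact-operator fits that include LHC data \cite{rv} can be more restrictive than our
bound. Dijet searches for the other member of the doublet \cite{bgm}, which we have not
used, may also lower it. Any such limit on $\lambda$ can be inserted in Eq.~(\ref{K}).

\section{Conclusion}

We have bounded the contribution of the LRTH doublet $\hat h$ to the top quark
forward-backward asymmetry without a parameter scan or an expansion in $1/M$. Above the
top mass, the ratio of the asymmetry to the destructive interference is bounded by its
contact-limit value. A spin selection rule ties this interference to a negative top
polarization along the proton beam, and the cesium weak charge prevents the squared
amplitude from hiding it.

Under the conditions of Eq.~(\ref{inputs}), the shift of $A_{FB}^t$ is at most 0.033 for
both Yukawa structures, all couplings and all masses above 100 GeV. This gives
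$A_{FB}^t<0.13$ in place of the 0.24 found earlier, and $A_{FB}^t\le0.11$ for the up-quark
coupling with masses of 100--200 GeV. For scalars heavier than the top, the charge-odd
cross sections at the Tevatron and the LHC rise together whenever
$\lambda^2\le8g_s^2M^2/[9(M^2+m_t^2)]$.

\end{document}
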